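\documentclass[aps,prb,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{hyperref}
\newcommand{\md}[1]{\ \mathrm{mod}\ \lambda^{#1}}

\begin{document}
\title{Exponentially deep slow-down of magnon bound states of every size in a non-locally coupled spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Next-nearest-neighbor (NNN) hopping is known to slow down repulsively bound states of two and three magnons. We determine this effect for every number $N$ of magnons, in a strong-coupling region that does not shrink with $N$. We prove that the effective hopping of the bound state is the one-magnon Green function at distance $N$, dressed by two domain-wall form factors. The error is $(C\lambda)^{2N}$, where $\lambda$ measures the hopping relative to the interaction and $C$ is an absolute constant. With NNN hopping there are exactly $\lfloor N/2\rfloor$ magic curves in the plane of couplings. On them the bound on the bandwidth falls from order $N$ to order $2N$ in $\lambda$. We also find a single coupling profile, $J_r=J_1(J_1/J_z)^{r-1}$, that produces this slow-down for all $N\ge2$ at once. A domain of $N$ flipped spins then stays in place for a time at least of order $(C\lambda)^{-2N}/J_z$, without disorder.
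\end{abstract}

\maketitle

{\em Introduction.-}
Strong interactions bind lattice particles into heavy composites, whether they attract or repel~\cite{Bethe,Winkler}. Magnon bound states have been followed in quantum walks of atoms, ions and molecules~\cite{Fukuhara,Kranzl,Lu}, and bound states of up to five photons have been seen in a superconducting circuit~\cite{Morvan}. Several of these platforms have hopping beyond nearest neighbors (NN). The composite can then move along several paths, which interfere.

Paul, Mondal and Mishra~\cite{PMM} showed that this interference can almost stop a bound state. In a chain with NN hopping $J_1$, NNN hopping $J_2$ and interaction $J_z$, they found a quasi-flat pair band near $J_2=J_1^2/J_z$ and a slow three-magnon state near $J_2=J_1^2/2J_z$. Their evidence came from a quantum processor, exact diagonalization and perturbation theory up to third order. The pair dispersion of this model had been obtained exactly by Letscher and Petrosyan~\cite{LP}. Long-range hopping was also known to make pair dynamics depend on the sign of the interaction~\cite{CK}. More recently, a similar cancellation was proposed for doublons, using an explicit pair-hopping term~\cite{Bao}. For general $N$, rigorous results are available for the NN chain~\cite{NS,NSS,Kennedy}, where the bandwidth is of $N$th order in the hopping and no cancellation occurs. We know of no result that counts the slow points or bounds their depth for general $N$.

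Low-order perturbation theory cannot answer these questions. The bound state first moves at order $N$, and the relative size of the corrections grows with $N$. In this Letter we sum these corrections with errors controlled uniformly in $N$. We locate all slow points of the model of Ref.~\cite{PMM} in a fixed strong-coupling region and show that the slow-down deepens exponentially with $N$. We then remove the need to tune for each $N$ separately. All results are analytic, and the proofs are given in the supplementary materials.

{\em Model.-}
We consider the infinite spin-$\frac12$ chain
\begin{equation}
\hat H=-\sum_{r\ge1}J_r\sum_i(\hat\sigma_i^+\hat\sigma_{i+r}^-+\text{H.c.})
+J_z\sum_i\hat n_i\hat n_{i+1},
\label{eq:ham}
\end{equation}
with $\hat n_i=(1+\hat\sigma_i^z)/2$, real $J_r$ and $J_z>0$. For $J_{r\ge3}=0$ this is the Hamiltonian of Ref.~\cite{PMM}. We call an up spin a particle and a down spin a hole. We put $j_r=J_r/J_z$ and assume
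\begin{equation}
|j_r|\le\lambda^r\quad(r\ge1).
\label{eq:class}
\end{equation}
The letter $C$ and the constants in $O(\cdot)$ are absolute: they do not depend on $N$, on momenta or on the couplings. The value of $C$ may change from line to line.

For small $\lambda$, the states of $N$ adjacent particles give rise to an isolated band,
\begin{equation}
E_N(K)=J_z\Big[N-1+\sum_{n\in\mathbb Z}\tau_N^{(n)}e^{inK}\Big],
\label{eq:band}
\end{equation}
with $\tau_N^{(-n)}=\tau_N^{(n)}$. We call $\tau_N=\tau_N^{(1)}$ the effective hopping and denote the bandwidth by $\Delta E_N$. A hole of momentum $k$ inside a large bound state lowers the energy by $J_z\omega(k)$. This dispersion and its Green function are
\begin{equation}
\omega(k)=1+2\sum_{r\ge1}j_r\cos rk,\quad
G_n=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{e^{ikn}}{\omega(k)}.
\end{equation}

{\em Results.-}
The bound state advances by one site when a hole enters at one end, crosses it and leaves at the other. Our first result makes this picture quantitative.

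{\bf Result 1.} {\em There is an absolute $\lambda_*>0$ such that, for all couplings obeying Eq.~(\ref{eq:class}) with $\lambda\le\lambda_*$ and all $N\ge2$,
\begin{align}
E_N(K)&=\mathrm{const}+2J_z\tau_N\cos K+O\big(J_z(C\lambda)^{2N}\big),
\label{eq:cos}\\
\tau_N&=\sum_{d,d'\in\mathbb Z}v_d\,G_{N-d-d'}\,v_{d'}+O\big((C\lambda)^{2N}\big).
\label{eq:main}
\end{align}
The form factor $v_d=v_{-d}$ is a property of a single domain wall and does not depend on $N$. It obeys
\begin{equation}
|v_0-1|\le C\lambda^2,\qquad |v_d|\le(C\lambda)^{3|d|}\quad(d\ne0).
\label{eq:vbound}
\end{equation}}

Equation~(\ref{eq:main}) resembles L\"uscher's finite-size formula~\cite{Luscher}, and its proof uses the current method of Bardeen and Herring~\cite{Bardeen,Herring}. It reduces the motion of the $N$-body state to a one-body Green function. We can therefore slow the bound state down by making $G$ oscillate or by making it vanish at long distances.

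We begin with the first option and set $J_1>0$, $J_2\ge0$ and $J_{r\ge3}=0$. Small couplings can be written as
\begin{equation}
j_1=\frac{s(1+p)}{1+s^2+p^2},\qquad j_2=\frac{p}{1+s^2+p^2},
\label{eq:sp}
\end{equation}
with unique small $s>0$ and $p\ge0$. Then $\omega(k)$ is proportional to $|1+se^{ik}+pe^{2ik}|^2$, and the decay of $G_n$ is set by the roots $z_\pm$ of $z^2+sz+p$. Let $\rho=\max|z_\pm|$.

{\bf Result 2.} {\em There is an absolute $\rho_*>0$ such that the following holds for $\rho\le\rho_*$ and all $N\ge2$.

(a) If $J_1^2\ge4J_2(J_z-2J_2)$, the roots are real and $|\tau_N|\ge\rho^N/2$.

(b) Otherwise $z_\pm=-\rho e^{\pm i\theta}$ with $0<\theta<\pi/2$, and
\begin{equation}
\tau_N=(-\rho)^N\,\frac{\sin(N+1)\theta+O(\rho^2)}{\sin\theta}.
\label{eq:osc}
\end{equation}
At fixed $\rho$, $\tau_N$ has exactly $\lfloor N/2\rfloor$ zeros in $\theta$. They are simple and form analytic curves, on which
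\begin{equation}
J_2=\frac{J_1^2}{4J_z\cos^2\frac{\pi m}{N+1}}\big[1+O(J_2/J_z)\big],
\label{eq:magic}
\end{equation}
with $m=1,\dots,\lfloor N/2\rfloor$. On these magic curves
\begin{equation}
\Delta E_N\le J_z(C\rho)^{2N},
\label{eq:depth}
\end{equation}
whereas $\Delta E_N\ge J_z\rho^N$ at the intermediate angles $\theta=(m\pm\frac12)\pi/(N+1)$.}

The two slow points of Ref.~\cite{PMM} are the cases $N=2,3$ of Eq.~(\ref{eq:magic}). For $N=4$ there are two, at $J_2J_z/J_1^2\approx(3\mp\sqrt5)/2$. As $N$ grows, the curves become dense in region (b). Since $\rho^2\approx j_2$ there, the bandwidth on a magic curve is at most $(CJ_2/J_1)^N$ times its value at $J_2=0$. The oscillation in Eq.~(\ref{eq:osc}) comes from the interference of two evanescent waves. The same mechanism produces level crossings in Ising and Kitaev chains~\cite{Hegde,Vionnet}, and it is related to the quenching of spin tunneling~\cite{Garg}.

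The magic curves depend on $N$. The second option removes this dependence.

{\bf Result 3.} {\em Let $J_r=J_1\mu^{r-1}$, with $\lambda=\max(|\mu|,|j_1|)\le\lambda_*$. For all $N\ge2$,
\begin{equation}
\Delta E_N\le CJ_z\big[\lambda\,(2|\mu-j_1|)^{N-1}+(C\lambda)^{2N}\big].
\label{eq:univ}
\end{equation}
In particular, the profile
\begin{equation}
J_r=J_1(J_1/J_z)^{r-1}
\label{eq:profile}
\end{equation}
gives $\Delta E_N\le J_z(CJ_1/J_z)^{2N}$ for every $N\ge2$. It is the only profile of the form $j_r=g_r\lambda^r$, with fixed $g_r$, for which the order-$\lambda^N$ term of $\tau_N$ vanishes for all $N\ge2$.}

For the profile (\ref{eq:profile}), $1/\omega(k)$ is linear in $\cos k$, so $G_n=0$ for $|n|\ge2$. A single hole can no longer carry the bound state forward. With the same $J_1$ and no further hopping, the bandwidth is at least $J_z|J_1/J_z|^N$. The added channels thus double the exponent for every bound state, while a free magnon keeps a bandwidth close to $4|J_1|$. By Eq.~(\ref{eq:univ}), a detuning of $\mu$ enters only through its $(N-1)$th power. The condition $J_2=J_1^2/J_z$ of Ref.~\cite{PMM} is the $r=2$ term of Eq.~(\ref{eq:profile}).

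These bounds control the quantum walk. Let $|\Psi(0)\rangle$ be the product state of $N$ adjacent up spins, and let $\mathcal A(t)=\langle\Psi(0)|e^{-i\hat Ht}|\Psi(0)\rangle$. The occupation fidelity $\mathcal F_o$ used in Ref.~\cite{PMM} is the mean occupation of the $N$ initial sites. It obeys
\begin{equation}
\mathcal F_o(t)\ge|\mathcal A(t)|^2\ge1-C\lambda^2-\tfrac14(\Delta E_N\,t)^2 .
\label{eq:fid}
\end{equation}
On a magic curve, or for the profile (\ref{eq:profile}), the domain therefore stays in place for $J_zt\ll(C\lambda)^{-2N}$. In general
\begin{equation}
|\mathcal A(t)|=|\mathcal J_0(2J_z\tau_Nt)|+O\big(\lambda+J_zt(C\lambda)^{2N}\big),
\label{eq:bessel}
\end{equation}
where $\mathcal J_0$ is the Bessel function. Away from the slow points it thus leaves after the much shorter time $1/(J_z|\tau_N|)$.

Finally, we evaluate the residual bandwidth in the two cases studied in Ref.~\cite{PMM}. On the magic curve for $N=3$,
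\begin{equation}
\Delta E_3=\frac{4J_2^3}{J_z^2}\big[1+O(\rho^2)\big].
\label{eq:three}
\end{equation}
This is of order $\rho^6$, so the exponent $2N$ in Eq.~(\ref{eq:depth}) cannot be improved in general. The pair is flatter than the general bound requires. Minimizing the width of the exact dispersion of Ref.~\cite{LP} over small $J_2$ gives
\begin{align}
j_2&=j_1^2-2j_1^4+8j_1^6+O(j_1^8),\label{eq:pairopt}\\
\Delta E_2&=\frac{256}{27}\frac{J_1^6}{J_z^5}\big[1+O(j_1^2)\big].\label{eq:pairw}
\end{align}
For $J_1=1$ and $J_z=10$, the three displayed terms of Eq.~(\ref{eq:pairopt}) give $J_2=0.09808$, the optimum found numerically in Ref.~\cite{PMM}.

{\em Conclusion.-}
We have shown that the anomalous slow-down occurs for bound states of every size and that its depth grows exponentially with the size. NNN hopping gives $\lfloor N/2\rfloor$ magic curves, and one exponential profile slows all sizes together. Exponential profiles arise when the exchange is mediated by a photonic band gap~\cite{Douglas,Zhang}, which suggests a route to an experiment once an NN Ising coupling is added.

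We have not evaluated $\lambda_*$, $\rho_*$ or $C$, so we do not claim that the uniform estimates cover the ratio $J_z/J_1=10$. The results concern a single bound state in the bulk, and they establish quasi-localization rather than exact flatness. The exact residual bandwidth for $N\ge4$ and the dynamics at finite density remain open.

\begin{thebibliography}{99}
\bibitem{Bethe} H. Bethe, Z. Phys. {\bf 71}, 205 (1931).
\bibitem{Winkler} K. Winkler {\em et al.}, Nature {\bf 441}, 853 (2006).
\bibitem{Fukuhara} T. Fukuhara {\em et al.}, Nature {\bf 502}, 76 (2013).
\bibitem{Kranzl} F. Kranzl {\em et al.}, Phys. Rev. X {\bf 13}, 031017 (2023).
\bibitem{Lu} Y. Lu, C. M. Holland, C. L. Welsh, X.-Y. Chen, and L. W. Cheuk, arXiv:2603.19090.
\bibitem{Morvan} A. Morvan {\em et al.}, Nature {\bf 612}, 240 (2022).
\bibitem{PMM} B. Paul, S. Mondal, and T. Mishra, arXiv:2506.09818.
\bibitem{LP} F. Letscher and D. Petrosyan, arXiv:1712.04713.
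\bibitem{CK} T. Chattaraj and R. V. Krems, arXiv:1605.04349.
\bibitem{Bao} Z.-T. Bao, K. Xu, and H. Fan, arXiv:2601.03694.
\bibitem{NS} B. Nachtergaele and S. Starr, Commun. Math. Phys. {\bf 218}, 569 (2001).
\bibitem{NSS} B. Nachtergaele, W. Spitzer, and S. Starr, arXiv:math-ph/0508049.
\bibitem{Kennedy} T. Kennedy, arXiv:math-ph/0310059.
\bibitem{Luscher} M. L\"uscher, Commun. Math. Phys. {\bf 104}, 177 (1986).
\bibitem{Bardeen} J. Bardeen, Phys. Rev. Lett. {\bf 6}, 57 (1961).
\bibitem{Herring} C. Herring, Rev. Mod. Phys. {\bf 34}, 631 (1962).
\bibitem{Hegde} S. Hegde and S. Vishveshwara, arXiv:1603.03394.
\bibitem{Vionnet} G. Vionnet, B. Kumar, and F. Mila, arXiv:1701.08057.
\bibitem{Garg} A. Garg, Europhys. Lett. {\bf 22}, 205 (1993).
\bibitem{Douglas} J. S. Douglas {\em et al.}, Nat. Photonics {\bf 9}, 326 (2015).
\bibitem{Zhang} X. Zhang, E. Kim, D. K. Mark, S. Choi, and O. Painter, Science {\bf 379}, 278 (2023).
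\bibitem{FS} C. Fischbacher and G. Stolz, arXiv:1712.10276.
\bibitem{dC} J. des Cloizeaux, Nucl. Phys. {\bf 20}, 321 (1960).
\bibitem{Takahashi} M. Takahashi, J. Phys. C {\bf 10}, 1289 (1977).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{Supplementary materials for ``Exponentially deep slow-down of magnon bound states of every size in a non-locally coupled spin chain''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Section~\ref{s:pert} shows that the strong-coupling series converges uniformly in $N$. Sections~\ref{s:wall} and \ref{s:hop} identify the series of $\tau_N$ below order $2N$ and prove Result 1. Sections~\ref{s:magic} and \ref{s:exp} prove Results 2 and 3. The last two sections treat the quench and the cases $N=2,3$. We omit hats on operators.

\section{Perturbative calculation to all orders}\label{s:pert}

\subsection{Uniform convergence}

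Let $c$ be the number of clusters, that is, maximal runs of particles. Since $\sum_in_in_{i+1}=N-c$,
\begin{equation}
h\equiv N-1-H/J_z=D+V,\qquad D=c-1,\qquad V=\sum_{y\ne y'}j_{|y-y'|}\,\sigma_{y'}^+\sigma_y^- .
\end{equation}
We use $D+V$ in three kinds of sector.
\begin{enumerate}
\item The $N$-particle sector. Its configurations with $D=0$ are the states $|x\rangle$, filled on $[x+1,x+N]$.
\item The right-wall sector $a$. It contains the configurations reached by finitely many hops from the one filled on $(-\infty,a]$.
\item The left-wall sector $a$, defined in the same way from $[a,\infty)$.
\end{enumerate}
In a wall sector $c$ includes the infinite cluster, and the reference configuration is the only one with $D=0$.

Write $j_r=g_r\lambda^r$ with $|g_r|\le1$. We allow $g_r$ and $\lambda$ to be complex, with $|\lambda|\le\lambda_0=1/30$. We bound the hopping by the number of clusters, as is done for the XXZ model in Refs.~\cite{Kennedy,FS}. A hop of length $r$ passes an end of a cluster, so a configuration admits at most $2rc$ such hops. The Schur test with weights $c^{1/2}$ then gives
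\begin{equation}
\|c^{-1/2}Vc^{-1/2}\|\le\kappa\equiv2\sum_{r\ge1}r|\lambda|^r<\tfrac1{14}.
\end{equation}
On the circle $|\zeta|=\frac12$ we have $\|c(D-\zeta)^{-1}\|\le4$ and $\|c^{1/2}(D-\zeta)^{-1}\|\le2\sqrt2$. The expansion of $(h-\zeta)^{-1}$ in $V$ therefore converges, and its sum differs from $(D-\zeta)^{-1}$ by at most $8\kappa/(1-4\kappa)$. Let $P_0$ project on $D=0$. Then
\begin{equation}
P=-\frac1{2\pi i}\oint_{|\zeta|=1/2}(h-\zeta)^{-1}d\zeta,\qquad
\|P-P_0\|\le\frac{4\kappa}{1-4\kappa}<\frac12,\qquad \|hP\|\le C .
\label{s:P}
\end{equation}
Following Refs.~\cite{dC,Takahashi}, define $W=PP_0(P_0PP_0)^{-1/2}$. Since $P$ equals its transpose, $W^TW=P_0$ and $WW^T=P$. Both $W$ and $W^ThW$ are analytic in $\lambda$ and bounded by an absolute constant. Below, a bra is the transpose of the ket, which is the usual adjoint for real couplings.

In the $N$-particle sector put $w_x=W|x\rangle$. By translation invariance,
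\begin{equation}
\langle w_x|w_{x'}\rangle=\delta_{xx'},\qquad hw_x=-\sum_n\tau_N^{(n)}w_{x+n},\qquad |\tau_N^{(n)}|\le C .
\label{s:wann}
\end{equation}
For real couplings this gives the isolated band of Eq.~(\ref{eq:band}). In the wall sectors $W$ gives normalized eigenvectors $R_a$ (right wall) and $L_a$ (left wall). Their eigenvalue does not depend on $a$.

We write $f\equiv g\md{n}$ if the Taylor coefficients of $f$ and $g$ agree below order $n$. Such statements become uniform estimates through the Schwarz lemma:
\begin{equation}
|f|\le C\ \text{on}\ |\lambda|\le\lambda_1\quad\text{and}\quad f\equiv0\md{n}
\qquad\Longrightarrow\qquad |f(\lambda)|\le C|\lambda/\lambda_1|^n .
\label{s:schwarz}
\end{equation}

\subsection{Counting paths}

Each term in the expansions of $P$, $W$ and $W^ThW$ is a product of factors $V$ and diagonal operators. A matrix element is therefore a sum over hopping paths, with finitely many paths at each order. Let bond $b$ join the sites $b$ and $b+1$. The order of a path is its total number of bond crossings. Hence
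\begin{equation}
\text{order}=(\text{net displacement to the right})+2\times(\text{number of leftward crossings}).
\label{s:order}
\end{equation}
Going from $|0\rangle$ to $|n\rangle$ displaces the particles by $nN$ in total, so $\tau_N^{(n)}\equiv0\md{|n|N}$. Equation~(\ref{s:schwarz}) gives $|\tau_N^{(n)}|\le C|\lambda/\lambda_0|^{|n|N}$. Summing over $|n|\ge2$ proves Eq.~(\ref{eq:cos}).

To record which bonds are crossed, we temporarily give each bond its own variable $\lambda_b$. A hop between $y$ and $y+r$ then has weight $g_r\lambda_y\cdots\lambda_{y+r-1}$, and $w_x$, $L_a$, $R_a$ are defined by the same series. We write their amplitudes as functions of the set of holes. The notation $A<A'$ means that every element of $A$ is smaller than every element of $A'$.

{\bf Lemma 1.} {\em Let $A$ and $A'$ be hole sets of the left-wall sector $1$ and the right-wall sector $N$, with $A<A'$. Every monomial of $w_0(A\cup A')-L_1(A)R_N(A')$ contains all of $\lambda_0,\dots,\lambda_N$ except at most one.}

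{\em Proof.} It suffices to show that the difference vanishes when $\lambda_b=\lambda_{b'}=0$ for some $0\le b<b'\le N$. The block $[b+1,b']$ is filled in all three reference configurations, and no hop can now enter, leave or pass it. The particle numbers on its two sides are conserved, and $|0\rangle$ is the only state with $D=0$ in its subsector. In this subsector $h$ is a sum of a left part and a right part. So $w_0$ is the tensor product of their normalized perturbative eigenvectors. These two eigenvectors are $L_1$ and $R_N$, whose other halves stay filled. If $A\le b$ and $A'>b'$, the two expressions therefore agree. Otherwise both vanish. $\square$

\section{Domain-wall form factor}\label{s:wall}

Let $\omega_0=1$ and $\omega_{\pm r}=j_r$, and let $*$ denote convolution. Define
\begin{equation}
\phi_d=\langle R_0|\sigma_{-d}^+|R_{-1}\rangle,\qquad v=\omega*\phi .
\end{equation}
Both sequences are bounded by $C$, and $\phi=G*v$. Exchanging particles with holes and reflecting $y\to-y$ preserves $h$ and interchanges $R_0$ and $R_{-1}$. Thus $\phi$ and $v$ are even. Translation and reflection also give
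\begin{equation}
\langle R_{N+1}|\sigma_y^+|R_N\rangle=\phi_{N+1-y},\qquad \langle L_2|\sigma_y^-|L_1\rangle=\phi_{y-1}.
\label{s:ff}
\end{equation}

{\bf Lemma 2.} {\em $\phi_d\equiv0\md{|d|}$, \ $v_0\equiv1\md2$, \ and \ $v_d\equiv0\md{3|d|}$.}

{\em Proof.} The paths contributing to $\phi_d$ have net displacement $d$, so their order is at least $|d|$ and has the parity of $d$. Together with $\phi_0=1$ at $\lambda=0$, this gives the first two statements.

For the third, let $\bar n_y=1-n_y$. Then
\begin{equation}
[D,\sigma_y^+]=-(1-\bar n_{y-1}-\bar n_{y+1})\sigma_y^+,\qquad
[V,\sigma_y^+]=-(1-2\bar n_y)\sum_{y'\ne y}j_{|y-y'|}\sigma_{y'}^+ .
\end{equation}
The states $R_0$ and $R_{-1}$ have equal energy, so $\langle R_0|[h,\sigma_y^+]|R_{-1}\rangle=0$. With $y=-d$ this reads
\begin{equation}
v_d=\Big\langle R_0\Big|(\bar n_{y-1}+\bar n_{y+1})\sigma_y^++2\bar n_y\sum_{y'\ne y}j_{|y-y'|}\sigma_{y'}^+\Big|R_{-1}\Big\rangle .
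\label{s:eom}
\end{equation}
Consider a configuration of the right-wall sector $a$ with holes $u_1<u_2<\cdots$. Its amplitude has order at least $\sum_k(a+k-u_k)$, and each term of this sum is nonnegative. Take $d\ge1$.

In the first term of Eq.~(\ref{s:eom}), the ket has $u_1\le-d$ and $u_2\le1-d$, so its order is at least $2d$. The bra has $u_1\le1-d$, so its order is at least $d$.

In the second term, the ket has holes at $y$ and $y'$, and its order is at least $1+d-y'$. The bra has a hole at $y$, and its order is at least $1+d$. The factor $j_{|y-y'|}$ has order at least $y'+d$. The total is at least $3d+2$. $\square$

Lemma 2 and Eq.~(\ref{s:schwarz}) prove Eq.~(\ref{eq:vbound}).

\section{Effective hopping}\label{s:hop}

\subsection{Current through the middle bond}

Cut the chain at the bond $\ell=\lceil N/2\rceil$. Both $\ell$ and $N+1-\ell$ are at least $N/2$. Let $Q$ be the number of particles on sites $>\ell$, minus its value in $|0\rangle$. Insert Eq.~(\ref{s:wann}) into $\langle w_1|[h,Q]|w_0\rangle$. The terms containing $\tau_N^{(0)}$ cancel. Since $\langle w_x|Q|w_{x'}\rangle\equiv0\md{|x-x'|N}$, we obtain
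\begin{equation}
\langle w_1|[h,Q]|w_0\rangle\equiv\tau_N\big(\langle w_1|Q|w_1\rangle-\langle w_0|Q|w_0\rangle\big)\md{3N}.
\end{equation}
To reach $Q\ne0$ from $|0\rangle$, a path must cross all the bonds $1,\dots,\ell$ or all the bonds $\ell,\dots,N$. The same holds for reaching $Q\ne1$ from $|1\rangle$. The bracket is therefore $1\md N$. Evaluating the commutator gives
\begin{equation}
\tau_N\equiv\sum_{y\le\ell<y'}j_{y'-y}\big[I(y',y)-I(y,y')\big]\md{2N},
\qquad I(y,y')=\langle w_1|\sigma_{y'}^+\sigma_y^-|w_0\rangle .
\label{s:current}
\end{equation}

\subsection{Factorization of the current}

{\bf Lemma 3.} {\em If $y$ and $y'$ lie on opposite sides of the bond $\ell$, in either order, then}
\begin{equation}
j_{|y-y'|}\,I(y,y')\equiv j_{|y-y'|}\,\phi_{y-1}\,\phi_{N+1-y'}\md{2N}.
\end{equation}

{\em Proof.} Let $A$ and $B$ run over the hole sets of the left-wall sector $1$ and the right-wall sector $N+1$. The hole set of any $(N+1)$-particle configuration splits uniquely as $A\cup B$ with $A<B$. Using Eq.~(\ref{s:ff}),
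\begin{align}
I(y,y')&=\sum_{A<B;\ y,y'\notin A\cup B}w_0(A\cup B\cup\{y'\})\;w_1(A\cup B\cup\{y\}),\label{s:sum1}\\
\phi_{y-1}\phi_{N+1-y'}&=\sum_{y\notin A;\ y'\notin B}\big[L_1(A)R_N(B\cup\{y'\})\big]\big[L_2(A\cup\{y\})R_{N+1}(B)\big].\label{s:sum2}
\end{align}
Multiply both sums by $j_{|y-y'|}$. Each contribution then has three stages: a path (or pair of paths) for the first factor, the hop $y\to y'$, and a reversed path (or pair) for the second factor. The net displacement is $N$ in both sums, and also in the mixed products used below. By Eq.~(\ref{s:order}), a contribution can be dropped if it has at least $N/2$ leftward crossings.

We use two observations. First, a bond $b$ with $y'\le b\le\ell$ is crossed leftward by the hop, because then $y>\ell$. Second, the problem has a mirror symmetry: reflect the sites about $(N+2)/2$ and reverse the order of the stages. This interchanges the two factors, $A$ with $B$, $y$ with $y'$, and $\ell$ with $N+1-\ell$. It preserves the number of leftward crossings.

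Call $(A,B)$ regular if
\begin{equation}
A\le\ell,\quad A<y',\qquad B>\ell,\quad B>y .
\end{equation}
The same regular pairs occur in both sums.

{\em Irregular pairs.} Suppose that $A$ has an element $>\ell$ or $\ge y'$, and take $1\le b\le\ell$. If $b\ge y'$, the hop crosses $b$ leftward. If $b<y'$, then $A$ has an element beyond $b$. The configuration $A$ in Eq.~(\ref{s:sum2}) then has more particles to the left of $b$ than its reference. So does $A\cup B\cup\{y'\}$ in Eq.~(\ref{s:sum1}), because $B$ and $y'$ lie beyond $b$. The first stage must therefore cross $b$ leftward. This gives $\ell$ leftward crossings. If instead $B$ violates its conditions, the mirror argument gives $N+1-\ell$. All irregular pairs can be dropped.

{\em Regular pairs.} Here $A<B\cup\{y'\}$, so Lemma 1 applies to the first factors. A monomial in their difference comes from a first stage that crosses all the bonds $0,\dots,\ell$ except at most one. Let $b$ be one of the crossed bonds. If $b\ge y'$, the hop crosses it leftward. If $b<y'$, no element of $B\cup\{y'\}$ is $\le b$, so the net rightward flow through $b$ in the first stage is not positive. Since $b$ is crossed, it is crossed leftward. We again have at least $\ell$ leftward crossings. The first factor of Eq.~(\ref{s:sum1}) can thus be replaced by that of Eq.~(\ref{s:sum2}). The mirror argument replaces the second factor. $\square$

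\subsection{Proof of Eq.~(\ref{eq:main})}

Insert Lemma 3 into Eq.~(\ref{s:current}). The summand is antisymmetric in $y$ and $y'$, so we may add the terms with $y'\le\ell$, which sum to zero. Performing the sum over $y'$,
\begin{align}
\tau_N&\equiv\sum_{y\le\ell}\big[\phi_{N+1-y}\,v_{y-1}-\phi_{y-1}\,v_{N+1-y}\big]\nonumber\\
&=\sum_{d<\ell}\phi_{N-d}\,v_d-\sum_{d\ge N+1-\ell}\phi_{N-d}\,v_d\quad\md{2N}.
\end{align}
By Lemma 2, a term with $d\ge N/2$ has order at least $(N-d)+3d\ge2N$. We may therefore drop the second sum and extend the first to all $d$:
\begin{equation}
\tau_N\equiv(\phi*v)_N=(v*G*v)_N\md{2N}.
\end{equation}
On $|\lambda|\le\lambda_0/2$ we have $|\tau_N|\le C$, $\sum_d|v_d|\le C$ and $|G_n|\le C$. The difference of the two sides is thus analytic and bounded uniformly in $N$. Equation~(\ref{s:schwarz}) proves Eq.~(\ref{eq:main}), including for complex couplings. This completes the proof of Result 1.

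\section{Magic couplings}\label{s:magic}

The map (\ref{eq:sp}) is analytic and invertible near the origin. It satisfies
\begin{equation}
j_1^2-4j_2(1-2j_2)=\frac{(1-p)^2(s^2-4p)}{(1+s^2+p^2)^2},
\end{equation}
which separates the cases (a) and (b).

For the moment let $s$ and $p$ be complex, with $|z_\pm|\le2\rho$. For small $\rho$, Eq.~(\ref{eq:class}) holds with $\lambda=5\rho$. Define $\eta_n$ by $(1+sx+px^2)^{-1}=\sum_{n\ge0}\eta_nx^n$, and set $\eta_n=0$ for $n<0$. Then $|\eta_n|\le(n+1)(2\rho)^n$ and
\begin{equation}
G_n=(1+s^2+p^2)\sum_{l\ge0}\eta_l\,\eta_{n+l}.
\end{equation}
Result 1 becomes
\begin{equation}
\tau_N=\sum_kf_k\,\eta_{N-k}+O\big((C\rho)^{2N}\big),\qquad
f_k=(1+s^2+p^2)\sum_{l\ge0}\eta_l\,(v*v)_{k+l}.
\end{equation}
The norm $\|f\|=\sum_k|f_k|\rho^{-k}2^{|k|}$ is submultiplicative under convolution. In this norm both $v_k$ and $\eta_{-k}$ differ from $\delta_{k0}$ by $O(\rho^2)$, and hence so does $f_k$. Put $\tilde\eta_n=\eta_n/(-\rho)^n$. For $N\ge2$ and small $\rho$ we have $(C\rho)^{2N}/\rho^N=O(\rho^2)$, so
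\begin{equation}
\Big|\frac{\tau_N}{(-\rho)^N}-\tilde\eta_N\Big|\le C\rho^2\Big(1+\sup_k2^{-|k|}|\tilde\eta_{N-k}|\Big).
\label{s:key}
\end{equation}

{\em Real roots.} The roots are $-\rho$ and $-q\rho$ with $0\le q\le1$, and $\tilde\eta_n=1+q+\dots+q^n$. Thus $\tilde\eta_N\ge1$ and $\tilde\eta_{N-k}\le2^{|k|}\tilde\eta_N$. Equation~(\ref{s:key}) gives $\tau_N=\eta_N[1+O(\rho^2)]$, which proves (a).

{\em Complex roots.} Now $s=2\rho\cos\theta$, $p=\rho^2$ and $\tilde\eta_n=U_n(\cos\theta)=\sin(n+1)\theta/\sin\theta$ for $n\ge0$. For $0<\theta<\pi$ we have $|U_n|\le1/\sin\theta$, so Eq.~(\ref{s:key}) gives Eq.~(\ref{eq:osc}). It follows that $\tau_N$ alternates in sign at the $N+1$ angles $(m+\frac12)\pi/(N+1)$, $m=0,\dots,N$. This yields $N$ zeros,
\begin{equation}
\theta_m=\frac{m\pi+O(\rho^2)}{N+1},\qquad m=1,\dots,N.
\end{equation}

To exclude other zeros, regard $\tau_N$ as an analytic function of $\cos\theta$ inside the ellipse $|e^{i\theta}|=2$. On this ellipse $|U_n|\le2^{n+1}$ and $|U_N|\ge2^{N-1}$, while the right side of Eq.~(\ref{s:key}) is at most $C\rho^22^N$. By Rouch\'e's theorem, $\tau_N$ has exactly $N$ zeros inside, as $U_N$ does. The $\theta_m$ are therefore simple and are the only zeros. They are analytic in $\rho$ by the implicit function theorem.

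The unitary $\prod_y(-1)^{yn_y}$ reverses $j_1$ and multiplies $\tau_N$ by $(-1)^N$. Hence $\theta_{N+1-m}=\pi-\theta_m$, and exactly $\lfloor N/2\rfloor$ zeros lie in $(0,\pi/2)$. For these, $\cos\frac{\pi m}{N+1}\ge\frac1{N+1}$, so $\cos\theta_m=\cos\frac{\pi m}{N+1}\,[1+O(\rho^2)]$. Equation~(\ref{eq:sp}) gives $j_1^2/4j_2=\cos^2\theta\,[1+O(\rho^2)]$ and $j_2=\rho^2[1+O(\rho^2)]$. This proves Eq.~(\ref{eq:magic}).

Equation~(\ref{eq:depth}) is Eq.~(\ref{eq:cos}) with $\tau_N=0$. The lower bounds follow from $\Delta E_N\ge2J_z|\tau_N|$, which holds for a Fourier coefficient of any real band. At the intermediate angles $|\tau_N|\ge\rho^N/2$ by Eq.~(\ref{eq:osc}). At $J_2=0$ we use (a) and $\rho=s\ge j_1$.

\section{Exponentially decaying hopping}\label{s:exp}

For $j_r=j_1\mu^{r-1}$, put $\delta=j_1-\mu$. Summing the geometric series,
\begin{equation}
\frac1{\omega(k)}=\frac{1+\mu^2-2\mu\cos k}{1+\mu^2-2j_1\mu+2\delta\cos k}.
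\end{equation}
For small $\lambda$, the $n$th Fourier coefficient of the reciprocal of the denominator is at most $2(2|\delta|)^{|n|}$ in modulus. Since $|\delta|\le2\lambda$, we have $|G_n|\le C\lambda(2|\delta|)^{n-1}$ for $n\ge1$.

Let $u=v*v$. By Eq.~(\ref{eq:vbound}), $|u_k|\le C(C_1\lambda)^{3|k|}$ with an absolute $C_1$. Put $\xi=\max\{2|\delta|,\,2(C_1\lambda)^3\}\le1$. Then
\begin{equation}
\sum_{k<N}|u_kG_{N-k}|\le C\lambda\sum_{k<N}2^{-|k|}\xi^{|k|+N-1-k}\le C\lambda\,\xi^{N-1},
\qquad
\sum_{k\ge N}|u_kG_{N-k}|\le(C\lambda)^{3N}.
\end{equation}
Because $3N-2\ge2N$ for $N\ge2$, Result 1 gives Eq.~(\ref{eq:univ}).

For uniqueness, Result 1 implies $\tau_N\equiv G_N\md{N+2}$ for $N\ge2$. The coefficient of $\lambda^N$ in $G_N$ is the coefficient of $x^N$ in $(1+\sum_rg_rx^r)^{-1}$. These coefficients vanish for all $N\ge2$ exactly when this function equals $1-g_1x$. That is the case exactly when $g_r=g_1^r$, which is Eq.~(\ref{eq:profile}).

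\section{Quench dynamics}

Take $|\Psi(0)\rangle=|0\rangle$. By Eq.~(\ref{s:P}), the weight of this state outside the band is $\epsilon=\|(1-P)|0\rangle\|^2\le C\lambda^2$. If $E_c$ is the center of the band, then
\begin{equation}
\mathrm{Re}\big[e^{iE_ct}\mathcal A(t)\big]\ge(1-\epsilon)\Big[1-\frac{(\Delta E_Nt)^2}8\Big]-\epsilon .
\end{equation}
Using $|\mathcal A|^2\ge2|\mathcal A|-1$ gives the second inequality of Eq.~(\ref{eq:fid}). The first holds because $n_i\ge|0\rangle\langle0|$ for $1\le i\le N$.

We also have $\|w_0-|0\rangle\|=O(\lambda)$ and $\langle w_0|e^{-iHt}|w_0\rangle=\int\frac{dK}{2\pi}e^{-iE_N(K)t}$. Inserting Eq.~(\ref{eq:cos}) gives Eq.~(\ref{eq:bessel}).

\section{Residual bandwidth with two and three excitations}

In this section $J_{r\ge3}=0$.

{\em Three excitations.} The eigenvalue $\varepsilon(K)$ of $h$ obeys the Brillouin--Wigner equation $\varepsilon=F(\varepsilon,K)$. Here $F$ sums the paths from $|0\rangle$ up to their first arrival at some $|n\rangle$, with a phase $e^{-inK}$ and a factor $1/(\varepsilon-D)$ for each intermediate state. On the magic curve, $\varepsilon=O(\rho^2)$, its variation with $K$ is $O(\rho^6)$, and $\partial_\varepsilon F=O(\rho^2)$. Up to $O(\rho^8)$, the second harmonic is therefore the sum of the shortest paths to $|2\rangle$ at $\varepsilon=0$.

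These paths involve five sites, which we label $0,\dots,4$. Two holes move leftward from $\{3,4\}$ to $\{0,1\}$. They must avoid $\{0,4\}$, which is the state $|1\rangle$. The intermediate states have $D=1$, except for $\{1,3\}$, which has $D=2$. With $X=j_1^2-j_2$, the accumulated amplitudes are
\begin{gather}
\psi_{24}=-j_1,\qquad \psi_{14}=\psi_{23}=-j_1\psi_{24}-j_2=X,\qquad \psi_{13}=-\tfrac12j_1(\psi_{14}+\psi_{23})=-j_1X,\nonumber\\
\psi_{03}=-j_1\psi_{13}-j_2\psi_{23}=X^2,\qquad \psi_{12}=-j_1\psi_{13}-j_2(\psi_{14}+\psi_{23})=X(j_1^2-2j_2),\nonumber\\
\psi_{02}=-j_1(\psi_{03}+\psi_{12}).
\end{gather}
Hence
\begin{equation}
\tau_3^{(2)}=-j_1\psi_{02}-j_2(\psi_{03}+\psi_{12})+O(\rho^8)=X^2(2j_1^2-3j_2)+O(\rho^8).
\end{equation}
On the magic curve $j_1^2=2j_2[1+O(\rho^2)]$, so $\tau_3^{(2)}=j_2^3[1+O(\rho^2)]$. The higher harmonics are $O(\rho^9)$, and Eq.~(\ref{eq:three}) follows.

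{\em Two excitations.} Put $x=\cos K$, $\alpha=-2j_1\cos(K/2)$ and $\beta=-2j_2x$. The amplitude $\psi_d$ at separation $d\ge1$ obeys
\begin{equation}
(E_2/J_z-\delta_{d1})\psi_d=\alpha(\psi_{d+1}+\psi_{d-1})+\beta(\psi_{d+2}+\psi_{|d-2|}),\qquad\psi_0=0 .
\end{equation}
The exact solution is known~\cite{LP}. In our notation it is generated by $\psi_1=1$ and $\psi_{d+1}=\alpha\psi_d+\beta\psi_{d-1}/(1+\beta)$, with $E_2/J_z=(1+\beta)(1+\alpha^2)+\beta^2/(1+\beta)$. This can be checked by substitution. Equivalently,
\begin{equation}
\frac{E_2}{J_z}=1+2j_1^2+2\big[j_1^2-j_2(1+2j_1^2)\big]x+4j_2(j_2-j_1^2)x^2+\frac{8j_2^3x^3}{1-2j_2x}.
\end{equation}
Write $j_2=j_1^2-2j_1^4+\gamma j_1^6$. For bounded $\gamma$,
\begin{equation}
E_2/J_z=\mathrm{const}+8j_1^6\,Y(x)+O(j_1^8),\qquad Y(x)=x^3-x^2+(1-\gamma/4)x .
\end{equation}
The minimizer of the bandwidth has bounded $\gamma$, because $E_2(0)-E_2(\pi)$ changes with $j_2$ at a rate close to $-4J_z$. Now
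\begin{equation}
Y(-\tfrac13)-Y(1)=\frac{32}{27}+\frac{\gamma-8}3,\qquad Y(-\tfrac13)-Y(-1)=\frac{32}{27}-\frac{\gamma-8}6 .
\end{equation}
The range of $Y$ on $[-1,1]$ thus has length at least $32/27+|\gamma-8|/6$. At $\gamma=8$ the length is exactly $32/27$, since the critical points are then $x=-1/3$ and $x=1$. The minimum is therefore attained at $\gamma=8+O(j_1^2)$, which proves Eqs.~(\ref{eq:pairopt}) and (\ref{eq:pairw}).

\end{document}
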